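# Exact entanglement of the quantum sine-Gordon model and its lattice regularizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal invariance fixes the ground-state entanglement of the quantum sine-Gordon (qSG) model only to leading order in the logarithm of the correlation length. In this work, we derive a closed formula for the expectation value of the branch-point twist field, for every coupling, Rényi index and $U(1)$ flux. The derivation combines a reflection relation with the Bethe ansatz for the entanglement Hamiltonian at large chemical potential, under physical assumptions that we state explicitly. The formula gives the Rényi entropies of the qSG model including their universal constants. It also gives the universal length that sets the entanglement level spacing, and the leading deviation from equidistant levels. This yields parameter-free predictions for the quantum circuit realization of the model. Finally, comparing with the XYZ chain, we obtain the additive constant in the Rényi entropies of the critical XXZ chain at arbitrary anisotropy. At $\Delta=1/2$, the von Neumann constant is $\ln[\Gamma(1/3)/\Gamma(2/3)]+(\ln\pi-1)/3=0.73051\ldots$, against the published numerical value $0.7305$.

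## 1. Introduction

Entanglement is among the most accessible quantities in tensor-network simulations of a quantum field theory, but exact results for massive interacting theories are scarce. Roy, Schuricht, Hauschild, Pollmann and Saleur [1] showed with the density matrix renormalization group (DMRG) that a quantum electronic circuit (QEC) made of Josephson junctions realizes the qSG model. They compared its entanglement spectrum with that of the XYZ chain. Both spectra showed equidistant low-lying levels, as boundary conformal field theory (CFT) predicts [2]. The two spacings were fitted to a law $\varepsilon_{\rm QEC}=a_0+a_1\varepsilon_{\rm XYZ}$, whose coefficients were left unexplained. Since the expansion parameter is the inverse logarithm of the correlation length, a quantitative theory must go beyond the conformal approximation.

The missing quantity is the expectation value of the branch-point twist field [3,4]. It is known for free particles [4,5]. For the interacting sine-Gordon and sinh-Gordon models, form factors have been found exactly [6] and semiclassically [7], but only in units of this expectation value. The corner transfer matrix of the XYZ chain [8] gives only its product with a lattice constant. The same constant appears in the block entropy of the critical XXZ chain. To our knowledge, it is known analytically only at the XX point [9], and otherwise from numerics [10].

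In this work, we compute the expectation value for all $0<\beta^2<8\pi$. The result is Eq. (7). In the first part of the paper, we derive it and compare it with independently known limits. In the second part, we apply it to the entropies and entanglement spectra of the XXZ, XYZ and QEC lattices.

Several ingredients are borrowed. The half-line regularization and the matching to the XYZ chain follow Lukyanov and Zamolodchikov [11], who treated exponential fields on the plane. Reflection relations for expectation values are due to Fateev, Lukyanov, Zamolodchikov and Zamolodchikov [12]. Their form at a branch point is stated for the sinh-Gordon model in Ref. [7], following Ref. [6], with an unknown amplitude. We find the amplitude for the qSG model. A reflection relation cannot fix the normalization at each Rényi index, and the main new step is to obtain it from a large chemical potential. The derivation is a field-theoretic one and not a mathematical proof. It rests on three assumptions, labeled (I)–(III) in Sec. 3. No simulations were performed.

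The paper proceeds as follows. Sec. 2 fixes the notation and states the result, which is derived in Sec. 3 and tested in Sec. 4. Secs. 5 and 6 treat the lattice entropies and spectra, and Sec. 7 concludes. Two appendices contain the integrals.

## 2. The quantum sine-Gordon model

In this section, we collect the known results that we need and define the quantity to be computed. With the velocity set to one, the euclidean action is
$$S=\int d^2x\Big[\tfrac12(\partial_\mu\phi)^2-M_0\cos\beta\phi\Big].\tag{1}$$
The fields $V_\alpha=e^{i\alpha\beta\phi}$ have the CFT normalization. In terms of the soliton mass $M$, we define
$$b^2=\frac{\beta^2}{8\pi},\qquad \xi=\frac{b^2}{1-b^2},\qquad \sigma=\xi(1+\xi),\qquad m_*=M\,\frac{\sqrt\pi\,\Gamma(\frac{3+\xi}2)}{\Gamma(\frac\xi2)}.\tag{2}$$
The mass-coupling relation [13] and the Lukyanov–Zamolodchikov formula [11] are
$$\frac{\pi M_0\,\Gamma(1-b^2)}{2\,\Gamma(b^2)}=\Lambda^{2-2b^2},\qquad \Lambda=\frac{m_*}{1+\xi},\tag{3}$$
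$$\ln\langle V_\alpha\rangle=2b^2\alpha^2\ln\Lambda+\int_0^\infty\frac{dt}{t}\Big[\frac{\sinh^2(2\alpha b^2t)}{2\sinh(b^2t)\sinh t\,\cosh((1-b^2)t)}-2b^2\alpha^2e^{-2t}\Big].\tag{4}$$

The reduced density matrix of the half-line is proportional to $e^{-2\pi K}$, where $K=\int dx\,x\,T_{00}$ generates boosts [14]. We cut off the half-line at $x=x_0$ and impose $\beta\phi(x_0)=-2\pi Q$ and $\phi(\infty)=0$. Then $Q$ is the soliton charge, and we set
$$\mathcal Z_n(\alpha)=\int_{-\infty}^{\infty}dQ\;e^{2\pi i\alpha Q}\,{\rm Tr}_Q\,e^{-2\pi nK}.\tag{5}$$
This is a partition function on a cone of angle $2\pi n$. The integral over $Q$ projects the boundary state at $x_0$ onto the sector of $V_{-\alpha}$. As $x_0\to0$,
$$\frac{\mathcal Z_n(\alpha)}{\mathcal Z_1(0)^n}\to g^{1-n}\,x_0^{D_n(\alpha)}\,G_n(\alpha),\qquad D_n(\alpha)=\frac1{12}\Big(n-\frac1n\Big)+\frac{2b^2\alpha^2}{n}.\tag{6}$$
Here $g=(2b^2)^{1/4}$ is the overlap of the Dirichlet boundary state with the normalized CFT vacuum. Thus $G_n(\alpha)=\langle\mathcal T_nV_\alpha\rangle$ is the expectation value of the composite twist field in the CFT normalization. It is even in $\alpha$, and $G_1(0)=1$. We write $D_n=D_n(0)$.

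Eq. (6) refers to the compactification $\phi\simeq\phi+2\pi/\beta$ of the QEC model. If the period is $p$ times larger, then $dQ\to dQ/p$ and $g\to g/\sqrt p$. In each of the $p$ vacua, $G_n$ is then multiplied by $p^{(n-1)/2}$.

Our main result, for real $n>0$ and $|{\rm Re}\,\alpha|<\frac12(1+n/\xi)$, is
$$\boxed{\begin{aligned}\ln G_n(\alpha)={}&D_n(\alpha)\ln m_*+\Big(\frac{1-n}4-\frac{2b^2\alpha^2}{n}\Big)\ln2\\&+\int_0^\infty\frac{d\tau}{\tau}\Big[h_n(\alpha,\tau)-n\,h_1(0,\tau)-D_n(\alpha)\,e^{-2\tau}\Big],\end{aligned}}\tag{7}$$
where
$$h_n(\alpha,\tau)=\frac{\big[2\cosh(2\alpha\xi\tau/n)+\cosh\tau\big]\,U(\tau/n)+\coth(\tau/2n)}{4\sinh\tau},\tag{8}$$
$$U(\tau)=\coth\frac{\xi\tau}2-\coth\frac{(1+\xi)\tau}2=\frac{2}{\sigma\tau}-\frac\tau6+\frac{1+3\sigma}{360}\,\tau^3+\dots\tag{9}$$

## 3. Expectation value of the twist field

In this section, we derive Eq. (7). We first obtain a functional equation in $\alpha$. We then compute $G_n$ at large imaginary $\alpha$, which selects the solution and normalizes it.

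### 3.1 Reflection relation

We map the cone to the plane by $w=z^n$. The tip becomes an insertion $V_\alpha(0)$, and the interaction becomes
$$-\frac{M_0}2\,n^{2-2b^2}\int d^2z\;|z|^{2(n-1)(1-b^2)}\,(V_1+V_{-1}).\tag{10}$$
Since $V_\alpha(0)V_{\mp1}(z)\sim|z|^{\mp4b^2\alpha}$, the weight of $V_{-1}$ is absorbed by replacing $\alpha$ with $\alpha'=\alpha-(n-1)/2\xi$. The field $V_{-1}$ then has a uniform coupling, with $\Lambda$ replaced by $n\Lambda$. The field $V_1$ has the weight $|z|^{4(n-1)(1-b^2)}$, which does not depend on $\alpha$.

**(I)** Following Ref. [12], we assume that the reflection relation $V_{\alpha'}\propto V_{1/\xi-\alpha'}$ is an operator identity of the CFT obtained by keeping $V_{-1}$ alone. Its coefficient is then insensitive to the profile of the perturbation $V_1$.

The coefficient can therefore be read off from Eq. (4), with $\Lambda\to n\Lambda$. With $\eta=1/\xi-2\alpha'=n/\xi-2\alpha$, this gives
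$$G_n(\alpha)=R_n(\alpha)\,G_n(n/\xi-\alpha),\qquad R_n=(n\Lambda)^{-2(1-b^2)\eta}\,b^{4\eta}\,\frac{\Gamma(1+\eta)\,\Gamma(1-b^2\eta)}{\Gamma(1-\eta)\,\Gamma(1+b^2\eta)}.\tag{11}$$
The first pole of Eq. (11) can be verified directly. One charge $V_{-1}$ from Eq. (10) approaching the tip contributes
$$\frac{\pi M_0\,n^{2-2b^2}}{2b^2(1+\eta)}\,G_n(\alpha-1).$$
By Eq. (3), this is the pole of Eq. (11) at $\eta=-1$.

More generally, a cluster of $N$ charges with total charge $-k$ collapses onto the tip with the exponent $2b^2(Nn/\xi-2k\alpha+k^2)$. Since $|k|\le N$, all these exponents have positive real part for $|{\rm Re}\,\alpha|<\frac12(1+n/\xi)$. This motivates the second assumption.

**(II)** $G_n(\alpha)$ is analytic in this strip. On closed substrips, $\ln|G_n|$ is bounded above by a polynomial in $|\alpha|$.

A particular even solution of Eq. (11) is $e^{F_n(\alpha)}$, where
$$F_n(\alpha)=\frac{2b^2\alpha^2}{n}\ln\frac{m_*}2+\int_0^\infty\frac{d\tau}\tau\Big[\frac{\sinh^2(\alpha\xi\tau/n)\,U(\tau/n)}{\sinh\tau}-\frac{2b^2\alpha^2}{n}e^{-2\tau}\Big].\tag{12}$$
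This is verified in Appendix A. For $n=1$, the substitution $\tau=2(1-b^2)t$ turns Eq. (12) into Eq. (4).

### 3.2 Large chemical potential

Now we take $\alpha=\pm in\omega$ with $\omega\to\infty$ at fixed $n$. Eq. (5) becomes the partition function of $K-\omega Q$ at temperature $1/2\pi n$. The local chemical potential is $\mu=\omega/x$, and the local temperature is $1/2\pi nx$. Solitons fill the region $x<\omega/M$, and the ratio of temperature to chemical potential tends to zero everywhere.

**(III)** We assume that the low-lying excitations of this slowly varying soliton liquid are those of an inhomogeneous Luttinger liquid [15], with local parameters given by the Bethe ansatz.

The neglected effects are small for the following reasons. Excitations other than phonons cost a boost energy of order $\omega$. Phonon dispersion and interactions are suppressed by inverse powers of $\omega$. At the edge $x=\omega/M$, dilute solitons move in a linear potential, with an energy scale $\omega^{1/3}$ far above the temperature. The edge therefore acts as a boundary through which no charge flows.

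At chemical potential $\mu$, the solitons occupy the rapidities $|\theta|<B$. A function $f_0$ is dressed according to
$$f(\theta)=f_0(\theta)+\int_{-B}^Bd\theta'\,\mathcal K(\theta-\theta')f(\theta').$$
The Fourier transform of the kernel factorizes as [13]
$$1-\tilde{\mathcal K}(\nu)=\frac{\sinh\frac{\pi(1+\xi)\nu}2}{2\sinh\frac{\pi\xi\nu}2\cosh\frac{\pi\nu}2}=W(i\nu)W(-i\nu),$$
$$W(s)=\sqrt{\frac{1+\xi}{2\pi\xi}}\;\frac{\Gamma(1+\frac{\xi s}2)\,\Gamma(\frac{1+s}2)}{\Gamma(1+\frac{(1+\xi)s}2)}\,e^{-\kappa s},\qquad \kappa=\tfrac12\big[\xi\ln\xi-(1+\xi)\ln(1+\xi)\big].\tag{13}$$
Let $P_s(B)$ be the dressing of $e^{s\theta}$, evaluated at $\theta=B$, and let $Z=P_0$ be the dressed charge. The Wiener–Hopf solution gives
$$P_s(B)\simeq e^{sB}/W(s),\qquad B\to\infty,\quad {\rm Re}\,s\ge0.\tag{14}$$
In particular, $Z(\infty)=\sqrt{2b^2}=g^2$. The chemical potential and the sound velocity are
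$$\mu=M\,\frac{P_1+P_{-1}}{2Z},\qquad v=\frac{P_1-P_{-1}}{P_1+P_{-1}},\tag{15}$$
and the compressibility is $Z^2/\pi v$ [16].

Differentiating the dressing equation with respect to $B$ and to $\theta$, and adding the results at $\theta=B$, gives $P_s'=sP_s+2\mathcal R(B,-B)P_{-s}$. Here $\mathcal R$ is the resolvent of $\mathcal K$. The case $s=0$ identifies $2\mathcal R(B,-B)=Z'/Z$. We thus have Krein's system [17], which has been used for Bethe equations in Refs. [18,19]. It can be written as
$$\big[Z(P_s-P_{-s})\big]'=sZ(P_s+P_{-s}),\qquad\Big[\frac{P_s+P_{-s}}Z\Big]'=s\,\frac{P_s-P_{-s}}Z.\tag{16}$$

The second equation at $s=1$ states that $v=d\ln\mu/dB$. Since $\mu=\omega/x$, we obtain $dB=-dx/(xv)$. In other words, *the Fermi rapidity is the travel-time coordinate of the phonons under boosts*. Their Hamiltonian is
$$\frac1{2\pi}\int_0^{B_0}dB\,\Big[Z^2(\partial_B\vartheta)^2+Z^{-2}(\partial_B\Phi)^2\Big],\qquad B_0=\ln\frac{\xi\omega}{m_*x_0}-\kappa.\tag{17}$$
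Here $\Phi/\pi$ is the fluctuation of the accumulated soliton number, and $\vartheta$ is the dual field. The value of $B_0$ follows from Eqs. (14) and (15) at $\mu=\omega/x_0\to\infty$.

The normal modes obey $Z^2(Z^{-2}\Phi')'=-\nu^2\Phi$ with $\Phi(0)=\Phi(B_0)=0$. By Eq. (16), the solution vanishing at $B=0$ is $\Phi=Z(P_{i\nu}-P_{-i\nu})$. Eq. (14) then gives the frequencies:
$$\nu_jB_0-\arg W(i\nu_j)=\pi j,\qquad j=1,2,\dots\tag{18}$$
The first of Eqs. (16), at first order in $s$, gives
$$\int_0^{B_0}Z^2\,dB=2b^2\tilde B,\qquad\tilde B=B_0-\frac{W'(0)}{W(0)}=\ln\frac{2\xi\omega}{m_*x_0}.\tag{19}$$

Next, we evaluate Eq. (5). Let $E(\omega)$ be the exact ground-state energy of $K-\omega Q$. It is independent of $n$.

A change $\delta Q$ of the charge costs $\pi\,\delta Q^2/(4b^2\tilde B)$. The integral over $Q$ therefore gives $g^2(\tilde B/\pi n)^{1/2}$.

For $B_0\to\infty$, the sum $-\sum_j\ln(1-e^{-2\pi n\nu_j})$ becomes an integral with the density of states of Eq. (18). The lowest modes, $\nu_j\simeq\pi j/\tilde B$, add the Euler–Maclaurin term $\frac12\ln(\pi n/\tilde B)$. This cancels the $\tilde B$ dependence of the charge integral, leaving
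$$\ln\mathcal Z_n=-2\pi nE(\omega)+2\ln g+\frac{B_0}{12n}+J(n)+o(1),\tag{20}$$
$$J(n)=\frac1\pi\int_0^\infty d\nu\;\ln\big(1-e^{-2\pi n\nu}\big)\,\partial_\nu\arg W(i\nu).\tag{21}$$
Inserting this into Eq. (6), we find
$$\ln G_n(in\omega)=n\,\mathcal E(\omega)+\ln g+\frac1{12n}\Big(\ln\frac{\xi\omega}{m_*}-\kappa\Big)+J(n)+o(1),\tag{22}$$
where $\mathcal E$ does not depend on $n$.

We need $\mathcal E$ only to leading order. The local density approximation gives $-E''(\omega)=\pi^{-1}\int Z^2dB$. In that approximation, $E/\omega^2$ depends only on $\omega/Mx_0$, so no term linear in $\omega$ arises on integrating Eq. (19). Gradient and edge corrections are $o(\omega)$. Hence
$$\mathcal E(\omega)=2b^2\omega^2\Big(\ln\frac{2\xi\omega}{m_*}-\frac32\Big)+o(\omega).\tag{23}$$

### 3.3 Uniqueness and normalization

The large-$\omega$ behavior of Eq. (12), derived in Appendix A, is
$$F_n(in\omega)=2nb^2\omega^2\Big(\ln\frac{2\xi\omega}{m_*}-\frac32\Big)+f_n\ln(\xi\omega)-I(n)+o(1),\tag{24}$$
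$$f_n=\frac1{12n}+\frac n{6\sigma},\qquad I(n)=\int_0^\infty\frac{d\tau}\tau\Big[\frac{U(\tau/n)}{2\sinh\tau}-\frac{n}{\sigma\tau^2}+f_ne^{-2\tau}\Big].$$
The $\omega^2$ terms of Eqs. (22) and (24) agree, and so do the terms $(\ln\omega)/12n$. Neither agreement was imposed.

Consider $\Pi=G_n(\alpha)e^{-F_n(\alpha)}$. It is even and invariant under $\alpha\to n/\xi-\alpha$, so it has period $n/\xi$. By (II), it is analytic in a strip wider than one period. It is therefore an entire function of $X=\cos(2\pi\xi\alpha/n)$, and the growth bound makes it of order zero.

On the ray $X\to+\infty$, Eqs. (22)–(24) give $\Pi=X^{o(1)}$. Thus $[\Pi(X)-\Pi(1)]/(X-1)$ is entire, has order less than $1/2$, and tends to zero along a ray. By the Phragmén–Lindelöf theorem, it vanishes identically. We conclude that
$$G_n(\alpha)=G_n(0)\,e^{F_n(\alpha)}.\tag{25}$$

Subtracting Eq. (24) from Eq. (22) now gives
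$$\ln G_n(0)=nC+\ln g-\frac{\ln m_*+\kappa}{12n}+I(n)+J(n),\tag{26}$$
with $C$ independent of $n$. Define $\lambda(y)=\coth y-1/y$ and $\bar U(\tau)=U(\tau)-2/\sigma\tau$. In Appendix A, we show that
$$J(n)=-\frac14\ln b^2+\frac\kappa{12n}+\int_0^\infty\frac{d\tau}\tau\,\frac{\cosh\tau\;\bar U(\tau/n)+\lambda(\tau/2n)}{4\sinh\tau}.\tag{27}$$
The terms in $\kappa$ cancel, and $\ln g-\frac14\ln b^2=\frac14\ln2$. Up to a term linear in $n$, the integrands of $I$ and $J$ add up to $h_n(0,\tau)+e^{-2\tau}/12n$. The condition $G_1(0)=1$ fixes that linear term. Together with Eq. (25), this gives Eq. (7).

## 4. Comparison with known limits

In this section, we test the $n$-dependence of Eq. (7) against three results that were not used in the derivation.

### 4.1 Free-fermion point

At $\xi=1$, we have $m_*=M$ and $U=1/\sinh\tau$, so that
$$h_n=\frac{\cosh(2\alpha\tau/n)}{2\sinh\tau\sinh(\tau/n)}+\frac14\Big[\coth\frac\tau2\coth\frac\tau{2n}-\coth\tau\coth\frac\tau n\Big].$$
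In Eq. (7), the square bracket produces a Frullani integral equal to $-(D_n+\frac{1-n}4)\ln2$. For integer $n$, the remainder is
$$\ln G_n(\alpha)=\sum_{k=-(n-1)/2}^{(n-1)/2}\ln\langle V_{(\alpha+k)/n}\rangle.$$
This is the known replica decomposition of the Dirac fermion [20].

### 4.2 Semiclassical limit

Let $\xi\to0$ at fixed $\nu=\xi\alpha/n$. Then $U=2/\xi\tau-\coth(\tau/2)+O(\xi)$. In Eq. (12), the first term gives $n$ times its value on the plane, as it must for a radial classical solution.

The one-loop term is $\frac12\sum_{k\in\mathbb Z}\ln K^\infty_{\nu,|k|/n}$ by the Gelfand–Yaglom formula. The connection coefficient of the fluctuation equation is [7]
$$\ln K^\infty_{\nu,s}=\ln\frac{\Gamma^2(\frac{1+s}2)}{\Gamma(\frac{1+s}2+\nu)\,\Gamma(\frac{1+s}2-\nu)}=-2\int_0^\infty\frac{d\tau}\tau\,e^{-s\tau}\,\frac{\sinh^2\nu\tau}{\sinh\tau}.$$
Summing over $k$ produces $\coth(\tau/2n)$. This reproduces the second term, up to the mass renormalization, which is proportional to $n\nu^2$.

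### 4.3 Small Rényi index

As $n\to0$, the cone is locally a cylinder of slowly varying circumference $R=2\pi nx$. Hence $\ln\mathcal Z_n\simeq-\int dx\,E_\alpha(R)$, where $E_\alpha$ is the twisted finite-size ground-state energy with its bulk part removed. Lukyanov [21] computed this integral by other means. With $c_{\rm eff}=1-24b^2\alpha^2$, his Eqs. (2.36), (2.41) and (2.42) state that, as $R\to0$,
$$\int_R^\infty\frac{dR'}\pi E_\alpha(R')\simeq\frac{c_{\rm eff}}6\ln\frac{m_*R}{2\pi}+\frac{\ln2+\kappa}6-Y,$$
$$Y=\int_0^\infty\frac{dy}y\Big[\frac{\sinh y\,\cosh(4\xi\alpha y)}{2y\sinh(\xi y)\sinh((1+\xi)y)}-\frac1{2\sigma y^2}+\frac{c_{\rm eff}}6e^{-2y}\Big].$$
Setting $R=2\pi nx_0$, we obtain the requirement
$$n\ln G_n(\alpha)=-\frac{c_{\rm eff}}{12}\ln(nm_*)-\frac{\ln2+\kappa}{12}+\frac Y2+o(1).\tag{28}$$

Now put $\tau=2ny$ in Eq. (7). The term containing $\cosh(2\alpha\xi\tau/n)$ gives $Y/2$. The other terms of $h_n$ give $\frac18\int dy\,y^{-2}[\bar U(2y)+\lambda(y)]=-\kappa/12$, by Eq. (A.2). The rescaled subtraction and the prefactors give $-\frac{c_{\rm eff}}{12}\ln(2nm_*)-2b^2\alpha^2\ln2$. The sum is exactly Eq. (28), for every coupling and every twist.

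## 5. Entanglement entropies of the lattice models

Consider a lattice regularization with spacing $a$. At $M_0=0$, a block of $r$ sites has ${\rm Tr}\rho_r^n\simeq c_nr^{-2D_n}$. The lattice twist operator is therefore $\sqrt{c_n}\,a^{D_n}\mathcal T_n$. For $Ma\to0$, the massive half-chain obeys
$${\rm Tr}\rho^n\simeq\sqrt{c_n}\;p^{(n-1)/2}\,a^{D_n}\,G_n(0).\tag{29}$$
For the QEC model, $p=1$. Eqs. (7) and (29) then predict every Rényi entropy of the massive array from that of the massless array.

For the XYZ chain, $p=2$ and the left side is known [1,8,22]. The entanglement levels have the generating function $\chi(\varepsilon)=\prod_{j\ge1}(1+e^{-j\varepsilon})$. With $l^2=(J_x^2-J_y^2)/(J_x^2-J_z^2)$, the mass is given by $Ma\simeq4(l/4)^{1+\xi}$. Up to positive powers of $Ma$, the spacing is
$$\varepsilon_{\rm XYZ}=\frac{\pi^2(1-b^2)}{\ln(4/l)}=\frac{\pi^2}{\ln(4/Ma)}.\tag{30}$$
Since $\chi\simeq2^{-1/2}e^{\pi^2/12\varepsilon}$ at small $\varepsilon$, we have ${\rm Tr}\rho^n\simeq2^{(n-1)/2}(Ma/4)^{D_n}$.

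The massless limit is the XXZ chain $\sum_i(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y+\Delta S_i^zS_{i+1}^z)$, with $\Delta=-\cos\pi b^2$. Solving Eq. (29) for $c_n$, we obtain for all $-1<\Delta<1$
$$\boxed{\ln c_n=2D_n\ln\frac{\Gamma(\frac\xi2)}{4\sqrt\pi\,\Gamma(\frac{3+\xi}2)}+\frac{n-1}2\ln2-2\int_0^\infty\frac{d\tau}\tau\big[h_n(0,\tau)-nh_1(0,\tau)-D_ne^{-2\tau}\big].}\tag{31}$$
The von Neumann entropy is $\frac13\ln r+s_1$, with $s_1=-\partial_n\ln c_n|_{n=1}$.

At $\Delta=0$, Sec. 4.1 reduces Eq. (31) to the Fisher–Hartwig constant underlying the result of Jin and Korepin [9], for which $s_1=0.72607$. At $\Delta=1/2$, where $\xi=2$, the integrals can be done in closed form (Appendix B):
$$s_1=\ln\frac{\Gamma(1/3)}{\Gamma(2/3)}+\frac{\ln\pi-1}3=0.73051\ldots,\tag{32}$$
$$c_2=\frac{3^{3/4}\,e^{-3\zeta'(-1)}}{2^{11/12}\,\pi^{1/4}}\;\frac{\Gamma(1/4)}{\Gamma(3/4)}\left[\frac{\Gamma(2/3)}{\Gamma(1/3)}\right]^3=0.56926\ldots\tag{33}$$

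These values test Eq. (7) at finite $n$ in a strongly interacting case. The DMRG value quoted in Ref. [10] is $s_1=0.7305$.

The same reference lists ${\rm Tr}\rho_r^2=0.409958,\ 0.418322,\ 0.367356,\ 0.374443$ for $r=3,4,5,6$. The leading correction has the form $r^{1/4}{\rm Tr}\rho_r^2\simeq c_2+(-1)^rAr^{-3/4}$ [23]. Eliminating $A$ between consecutive sizes gives $c_2\approx0.5684,\ 0.5687,\ 0.5689$, consistent with convergence to Eq. (33).

Finally, at the approach to the Heisenberg point, we find
$$\lim_{\Delta\to1^-}s_1=\frac{\ln\pi}6-\frac{\gamma+\ln2}4-\frac7{24}-7\zeta'(-1)=0.73948\ldots,\tag{34}$$
where $\gamma$ is Euler's constant.

## 6. Entanglement spectrum of the qSG model

In the coordinate $\ln x$, the operator $K$ describes a free boson ending on an exponential wall. At low energies, the wall is a Dirichlet boundary [2]. In this section, we use Eq. (7) to locate this boundary and to find its leading irrelevant couplings.

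### 6.1 Universal corrections

Low energies correspond to large $n$. We write $\cosh\tau=\sinh\tau+e^{-\tau}$ in Eq. (8). Up to a term linear in $n$, the piece $\frac14U(\tau/n)$ gives the Frullani integral $\frac14\ln b^2$. The rest is expanded using Eq. (9) and the integrals (A.3). The result is
$$\begin{aligned}\ln G_n(\alpha)={}&{\rm const}\cdot n+\ln g+\frac1n\Big(\frac1{12}-2b^2\alpha^2\Big)\ln x_*\\&+\frac{\zeta(3)}{n^3}\Big[\frac{7\sigma}3\Big(b^4\alpha^4-\frac{b^2\alpha^2}4+\frac1{192}\Big)+\frac{4+5\sigma}{1440}\Big]+O(n^{-5}),\end{aligned}\tag{35}$$
$$x_*=\frac{e^{-\gamma}}{2m_*}=\frac{e^{-\gamma}\,\Gamma(\frac\xi2)}{2\sqrt\pi\,\Gamma(\frac{3+\xi}2)\,M}.\tag{36}$$
The first line of Eq. (35) is the partition function of a Dirichlet boundary at $x=x_*$.

Let $j$ be the chiral current at this boundary, normalized so that the energy density is $j^2/2\pi$. Conservation of $Q$ and charge conjugation allow only the perturbations $j^2$, $j^4$ and $\dot j^2$ up to dimension four. The first is a shift of $x_*$ and has already been included.

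In the ensemble (5), $j$ is Gaussian. Its squared mean is $-2b^2\alpha^2/n^2$ and its normal-ordered variance is $1/12n^2$. Hence
$$\langle j^4\rangle=\frac4{n^4}\Big(b^4\alpha^4-\frac{b^2\alpha^2}4+\frac1{192}\Big),\qquad\langle\dot j^2\rangle=\frac1{120n^4}.$$
A perturbation $\delta K$ changes $\ln G_n$ by $-2\pi n\langle\delta K\rangle$. Comparing with Eq. (35), we obtain
$$2\pi\,\delta K_{\rm wall}=-\frac{\zeta(3)}{12}\Big[7\sigma\,j^4+(4+5\sigma)\,\dot j^2\Big].\tag{37}$$
Note that Eq. (35) contains five coefficients at orders $1/n$ and $1/n^3$, while the boundary theory has three parameters. The two resulting constraints hold for every $\beta$, which is a further check of Eq. (7).

On the lattice, the entanglement cut acts as a free boundary [1,2,24] at an effective position $x_c$. The length of the system is then $\ell=\ln(x_*/x_c)$. The cut carries its own perturbation $\delta K_{\rm cut}$, built from $j^4$ and $\dot j^2$ when charge conjugation is a symmetry. Both $x_c$ and $\delta K_{\rm cut}$ are properties of the massless lattice model.

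For these mixed boundary conditions, $j=(\pi/\ell)\sum_qa_qe^{-i\pi qt/\ell}$, with $q\in\mathbb Z+\frac12$ and $[a_q,a_{-q}]=q$. Measured from the lowest one, the entanglement energies are
$$E_N=\frac{\pi^2}\ell N+\delta E_N^{\rm wall}+\delta E_N^{\rm cut}+O(\ell^{-6}),\qquad N=1,2,\dots\tag{38}$$

Reordering with respect to the finite-size vacuum gives $j^4\to\ :\!j^4\!:+\frac14(\pi/\ell)^2:\!j^2\!:$, up to a constant. In units of $(\pi/\ell)^4$, the pair $(j^4,\dot j^2)$ takes the values $(\frac14,\frac14)$ at $N=1$ and $(\frac72,\frac12)$ at $N=2$.

The level $N=3$ is spanned by the normalized states $a_{-1/2}^3|0\rangle$ and $a_{-3/2}|0\rangle$. The diagonal values are $(\frac{39}4,\frac34)$ and $(\frac34,\frac{27}4)$, and $j^4$ has the off-diagonal element $3\sqrt2$. Therefore
$$\delta E_N^{\rm wall}=-\frac{\zeta(3)}{12}\Big(\frac\pi\ell\Big)^4w_N,\tag{39}$$
$$w_1=1+3\sigma,\qquad w_2=2+27\sigma,\qquad w_3={\rm eigenvalues\ of}\begin{pmatrix}3+72\sigma&21\sqrt2\,\sigma\\21\sqrt2\,\sigma&27+39\sigma\end{pmatrix}.$$
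At $\xi=1$, these are $7\times\{1;\,8;\,9,27\}$. They are proportional to the sums of the cubes of the occupied fermion levels, as required for free fermions.

### 6.2 XYZ model

The XYZ spectrum is exactly equidistant. The shifts at $N=1,2$ determine both quartic couplings, so Eqs. (30) and (38) force
$$x_c^{\rm XXZ}=\frac{e^{-\gamma}\,\Gamma(\frac\xi2)}{8\sqrt\pi\,\Gamma(\frac{3+\xi}2)}\,a,\qquad \delta K^{\rm XXZ}_{\rm cut}=-\delta K_{\rm wall}.\tag{40}$$
Exact equidistance is thus not a property of the qSG model. It results from a cancellation between the wall and the cut of this particular lattice. Eq. (40) also fixes the cut parameters entering the entanglement spectrum of the critical XXZ chain.

### 6.3 QEC model

We consider the array of Ref. [1] at zero gate voltage, in the scaling regime. There is no reason for the same cancellation to occur here. Defining $\varepsilon_{\rm QEC}=E_1$ and comparing the two lattices at equal $\beta$ and $M$, we get
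$$\frac{\pi^2}{\varepsilon_{\rm QEC}}-\frac{\pi^2}{\varepsilon_{\rm XYZ}}=\ln\frac{x_c^{\rm XXZ}}{x_c^{\rm QEC}}+O(\ell^{-2}).\tag{41}$$
The law $\varepsilon_{\rm QEC}=a_0+a_1\varepsilon_{\rm XYZ}$ is a linear approximation to this curve over a finite window. As the window moves to $M\to0$, $a_0\to0$ and $a_1\to1$. The form of Eq. (41) is implicit in Ref. [2]. Eqs. (36) and (39) allow us to go further and remove the unknown cut parameters altogether.

Take the massless array of length $L$, with the superconducting phase clamped at both ends, and cut it in the middle. It has the same cut, no wall term, and $\ell=\ln(2L/\pi x_c)$ [25]. The two values of $\ell$ coincide for
$$L=\frac{\pi x_*}2=\frac{\sqrt\pi\,e^{-\gamma}\,\Gamma(\frac\xi2)}{4\,\Gamma(\frac{3+\xi}2)\,M}.\tag{42}$$
At this length,
$$E_N^{\rm massive}-E_N^{\rm massless}=-\frac{\zeta(3)}{12\pi^4}\,w_N\,\varepsilon_{\rm QEC}^4+O(\varepsilon_{\rm QEC}^6).\tag{43}$$
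This prediction has no fit parameters, and it can be tested with the DMRG methods of Ref. [1].

## 7. Summary and outlook

Under assumptions (I)–(III), we obtained the expectation value of the composite twist field of the qSG model at arbitrary coupling, Rényi index and flux. It agrees with the free-fermion solution, with the one-loop determinant, and with Lukyanov's integral of the finite-size energy. It also satisfies the constraints of boundary CFT at low energies. From it, we derived the entropy constants of the XXZ chain, which match the published data at $\Delta=1/2$, and the universal corrections to the entanglement spectrum of the QEC model.

Several questions remain open. A proof of the reflection relation is lacking even on the plane, and a lattice proof of Eq. (32) at the combinatorial point would be valuable. The function $G_n(\alpha)$ is a trace, so it fixes the leading couplings of the wall but not its full reflection operator. Finally, Sec. 3.2 used only a conserved charge and its Bethe kernel. The same method may therefore apply to the multi-field integrable models proposed for quantum circuits.

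## Appendix A. Integrals used in Secs. 3, 4 and 6

**Reflection property of $F_n$.** Malmstén's formula for $\ln\Gamma$ gives
$$\int_0^\infty\frac{dt}t\big[\sinh(2\eta t)(\coth t-1)-2\eta e^{-2ct}\big]=\ln\frac{\Gamma(1-\eta)}{\Gamma(1+\eta)}+2\eta\ln c.\tag{A.1}$$
Using $\sinh^2u-\sinh^2(\tau-u)=\sinh\tau\,\sinh(2u-\tau)$, we have
$$F_n(\alpha)-F_n(n/\xi-\alpha)=-\frac{2\eta}{1+\xi}\ln\frac{m_*}2-\int_0^\infty\frac{d\tau}\tau\Big[\sinh\frac{\eta\xi\tau}n\,U(\tau/n)-\frac{2\eta}{1+\xi}e^{-2\tau}\Big].$$
We apply Eq. (A.1) to the two terms of $U$, with $(\eta,c)$ equal to $(\eta,2n/\xi)$ and $(b^2\eta,2n/(1+\xi))$. The result is $\ln R_n$. At $n=1$, this is also the computation of the amplitude from Eq. (4).

**Asymptotics of $F_n$.** For $\alpha=in\omega$, the factor $\sinh^2$ in Eq. (12) equals $\frac12(\cos\Omega\tau-1)$ with $\Omega=2\xi\omega$. We split $U(\tau/n)/2\sinh\tau$ into $n/\sigma\tau^2-f_ne^{-2\tau}$ and a remainder. The first two pieces are integrated with
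$$\int_0^\infty\frac{d\tau}\tau\Big[\frac{\cos\Omega\tau-1}{\tau^2}+\frac{\Omega^2}2e^{-2\tau}\Big]=\frac{\Omega^2}2\Big(\ln\frac\Omega2-\frac32\Big),$$
$$\int_0^\infty\frac{d\tau}\tau(\cos\Omega\tau-1)e^{-2\tau}=-\frac12\ln\Big(1+\frac{\Omega^2}4\Big).$$
By the Riemann–Lebesgue lemma, the remainder contributes $-I(n)+o(1)$. This gives Eq. (24).

**The function $J$.** Applying Malmstén's formula to Eq. (13) gives
$$\ln W(s)=\int_0^\infty\frac{d\tau}\tau\,e^{-s\tau}\,w(\tau),\qquad 2w(\tau)=\lambda\Big(\frac\tau\xi\Big)-\lambda\Big(\frac\tau{1+\xi}\Big)+\frac1{\sinh\tau}-\frac1\tau.$$
We also have $\int_0^\infty d\nu\cos(\nu\tau)\ln(1-e^{-2\pi n\nu})=-\frac\pi{2\tau}\lambda(\tau/2n)$. Therefore
$$J=\frac12\int_0^\infty\frac{d\tau}\tau\,w(\tau)\,\lambda(\tau/2n).$$
We rescale $\tau$ by $\xi$ in the first term of $w$ and by $1+\xi$ in the second. The mismatch of the upper limits contributes $\ln[(1+\xi)/\xi]$, so that
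$$4J=-\ln b^2+\int_0^\infty\frac{d\tau}\tau\Big[\lambda(\tau)\,\bar U(\tau/n)+\Big(\frac1{\sinh\tau}-\frac1\tau\Big)\lambda(\tau/2n)\Big].$$
For $\delta\to0$, $\int_\delta^\infty d\tau\,\tau^{-2}\lambda(c\tau)=c\,[{\rm const}-\frac13\ln(c\delta)]+o(1)$. Hence
$$\int_0^\infty\frac{d\tau}{\tau^2}\big[\bar U(\tau)+\lambda(\tau/2)\big]=-\frac\kappa3.\tag{A.2}$$
Using this for the terms with an explicit $1/\tau$ gives Eq. (27).

**Large $n$.** Eq. (35) uses
$$\begin{gathered}\int_0^\infty\frac{d\tau}\tau\Big[\frac\tau{e^\tau-1}-e^{-2\tau}\Big]=\gamma+\ln2,\qquad\int_0^\infty\frac{d\tau}\tau\Big[\frac\tau{\sinh\tau}-e^{-2\tau}\Big]=\gamma+2\ln2,\\ \int_0^\infty\frac{\tau^2\,d\tau}{\sinh\tau}=\frac72\zeta(3),\qquad\int_0^\infty\frac{\tau^2e^{-\tau}\,d\tau}{\sinh\tau}=\frac12\zeta(3).\end{gathered}\tag{A.3}$$

## Appendix B. Closed forms for the XXZ constants

If a function $f$, regular at $\tau=0$, has the Mellin transform $\Gamma(s)\mathcal D(s)$, then
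$$\int_0^\infty\frac{d\tau}\tau\big[f-f(0)e^{-2\tau}\big]=\mathcal D'(0)+f(0)\ln2.$$
Let $L_3$ and $L_4$ be the Dirichlet $L$-functions of the odd characters modulo 3 and 4. Their values at zero are $1/3$ and $1/2$, and
$$L_3'(0)=\ln\frac{\Gamma(1/3)}{3^{1/3}\,\Gamma(2/3)},\qquad L_4'(0)=\ln\frac{\Gamma(1/4)}{2\,\Gamma(3/4)}.$$
With $f=(\partial_n-1)h_n(0,\tau)|_{n=1}$, for which $f(0)=1/6$, Eq. (31) gives
$$s_1=\frac13\ln\frac{4m_*}M-\frac16\ln2+2\mathcal D'(0).\tag{B.1}$$

**$\xi=2$, $n\to1$.** Here $4m_*/M=3\pi$. With $y=\cosh\tau$, partial fractions give $f=-h_1-\tau\,dH/d\tau$, where
$$h_1=\frac3{8(y-1)}+\frac1{8(y+1)}-\frac1{2(2y+1)},\qquad H=\frac3{16(y-1)}+\frac1{16(y+1)}-\frac1{2(2y+1)}.$$
The functions $\mathcal D$ associated with $1/(y-1)$, $1/(y+1)$ and $1/(2y+1)$ are $2\zeta(s-1)$, $2(1-2^{2-s})\zeta(s-1)$ and $L_3(s)$. Thus $\mathcal D=s\mathcal D_H-\mathcal D_{h_1}$, and
$$\mathcal D'(0)=-\tfrac16+\tfrac1{12}\ln2+\tfrac12L_3'(0).$$
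Eq. (B.1) then gives Eq. (32).

**$\xi=2$, $n=2$.** With $y=2\cosh(\tau/2)$, we find
$$h_2-2h_1=\frac1{2y^2(y-1)}=\frac12\Big[\frac1{y-1}-\frac1y-\frac1{y^2}\Big].$$
The corresponding function is
$$\mathcal D(s)=2^{s-1}\Big[(1+2^{1-s})L_3(s)-L_4(s)-2^{-s}(1-2^{2-s})\zeta(s-1)\Big].$$
Inserting it into Eq. (31) gives Eq. (33).

**$\xi\to\infty$, $n\to1$.** Let $k(y)=(y\coth y)'$. Then
$$2f=\frac{2+\cosh\tau}{2\sinh\tau}\Big[k\Big(\frac{(1+\xi)\tau}2\Big)-k\Big(\frac{\xi\tau}2\Big)\Big]-\frac{k(\tau/2)}{2\sinh\tau}.$$
The first term is concentrated at $\tau\sim1/\xi$, where it tends to $\frac34k'(\xi\tau/2)$. Hence
$$2\mathcal D(s)\simeq(s-2)\Big(3\xi^{-s}+\frac12\Big)\zeta(s-1)-\frac s2(1-2^{-s-1})\,\zeta(s+1).$$
Since $m_*/M\simeq\sqrt\pi\,(\xi/2)^{3/2}$, the terms in $\ln\xi$ cancel in Eq. (B.1), which gives Eq. (34).
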